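\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\title[BT Operators and the Binomial Theorem]
{Local Beilinson-Tate Operators and the Binomial Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\kb}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\bsi}{\boldsymbol{\sigma}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bq}{\boldsymbol{q}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rest}{rest}

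\begin{document}

\begin{abstract}
The residues of Tate and Beilinson are computed in certain rings of operators.
Yekutieli attached such a ring to every $n$-dimensional topological local field
over a perfect field. His definition involves a choice of liftings of the
residue fields, and his main theorem says that the ring and its $2n$
distinguished ideals do not depend on this choice.

We give a short self-contained proof of this theorem, the same in all
characteristics. Two liftings are compared by the binomial theorem, which
replaces the theory of semi-topological modules and continuous differential
operators used in the original proof. We also recover the cubical decomposition
of the ring, and its position between the continuous differential operators and
the continuous operators.
\end{abstract}

\maketitle

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Consider the local field of an algebraic curve at a closed point. Tate \cite{Ta}
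expressed the residue at this point as the trace of a commutator, taken in a
ring of operators on the local field that is the sum of two distinguished
ideals. Beilinson \cite{Be} carried the idea over to varieties of dimension $n$,
where a flag of subvarieties gives a ring of operators with $2n$ ideals. His
construction was worked out by Braunling \cite{Br}, and a similar ring acting on
iterated Laurent series was studied by Osipov \cite{Os}.

Yekutieli \cite{Ye2} found a version that needs no variety. Fix a perfect field
$\kb$. The input is an $n$-dimensional {\em topological local field} (TLF) $K$
over $\kb$, such as $\kb((t_n)) \cdots ((t_1))$, together with a {\em system of
liftings} $\bsi$, which is a choice of a continuous coefficient field for each
of the $n$ valuation rings of $K$. The output is a ring
$\E_{\bsi}(K) \subset \End_{\kb}(K)$ of {\em local Beilinson-Tate} (BT) {\em
operators}, with ideals $\E_{\bsi}(K)_{i,j}$. The definitions are recalled in
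Sections \ref{sec:TLF} and \ref{sec:BT}. The main result of \cite{Ye2} is that
the liftings do not matter.

\begin{thm}[{\cite[Theorem 0.1]{Ye2}}] \label{thm:A}
Any two systems of liftings $\bsi, \bsi'$ for an $n$-dimensional TLF $K$ over
$\kb$ satisfy
\[ \E_{\bsi}(K) = \E_{\bsi'}(K) \quad \text{and} \quad
\E_{\bsi}(K)_{i,j} = \E_{\bsi'}(K)_{i,j} \]
for all $1 \leq i \leq n$ and $j = 1, 2$.
\end{thm}

Braunling, Groechenig and Wolfson quote this theorem in their comparison of
Yekutieli's ring with Beilinson's \cite[Theorem 2.8]{BGW}. We know of no proof
of it besides the original one. {\em Here we prove it directly from the
definitions.} Theorem \ref{thm:main} below is the full version, for maps between
arbitrary finite $K$-modules, as in \cite[Theorem 4.20]{Ye2}.

We may now write $\E(K)$ and $\E(K)_{i,j}$. With little more work our lemmas
give the two other theorems of \cite{Ye2} about this ring. Recall that an
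operator is {\em finite potent} if one of its powers has finite rank over $\kb$.

\begin{thm}[{\cite[Theorems 0.4 and 0.5]{Ye2}}] \label{thm:B}
Let $K$ be a TLF over $\kb$ of dimension $n$.
\begin{enumerate}
\item The ring $\E(K)$ is cubically decomposed. That is,
$\E(K) = \E(K)_{i,1} + \E(K)_{i,2}$ for each $i$, and all operators in
$\bigcap_{i,j} \E(K)_{i,j}$ are finite potent.
\item Every continuous differential operator on $K$ lies in $\E(K)$, and every
operator in $\E(K)$ is continuous.
\end{enumerate}
\end{thm}

These are Theorems \ref{thm:cube} and \ref{thm:DO}. Neither is used in our proof
of Theorem \ref{thm:A}.

Let us compare the two proofs of Theorem \ref{thm:A}. Write $\OO$ for the first
valuation ring of $K$, $\m$ for its maximal ideal and $\bar{K}$ for its residue
field. Two liftings $\sigma, \sigma' : \bar{K} \to \OO$ make a finite length
$\OO$-module into a $\bar{K}$-module in two ways. Following Yekutieli, we use
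induction on $n$, and show that the identity map between these two modules is a
BT operator in both directions. In \cite{Ye2} this takes two steps.
\begin{enumerate}
\item The identity map is an invertible matrix of continuous differential
operators \cite[Theorem 2.8]{Ye2}. This uses fine module topologies, precise
artinian local rings and filtered bases.
\item Continuous differential operators are BT operators
\cite[Lemma 4.11]{Ye2}. This uses two structure theorems from \cite{Ye1}, one
for characteristic $0$ and one for characteristic $p$.
\end{enumerate}
We replace both steps by the congruence
\[ \sigma'(a) \equiv \sum_{|\alpha| < r} \sigma(B_\alpha(a)) \cdot
\epsilon^\alpha \pmod{\m^r} \]
of Lemma \ref{lem:binom}. Here $1 + \epsilon_j = \sigma'(t_j) / \sigma(t_j)$,
and the operator $B_\alpha$ merely multiplies each monomial by a binomial
coefficient. The congruence holds for every ordered pair of liftings, so no
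matrix has to be inverted. The formal properties of BT operators, which occupy
\cite[Lemmas 4.9, 4.10 and 4.16]{Ye2}, all follow from one criterion in terms of
matrix coefficients (Proposition \ref{prop:formal}).

Both tools have antecedents. The congruence is a form of the classical Taylor
formula, since $B_\alpha$ is $\bt^\alpha$ times a Hasse derivative. It reflects
the fact that continuous homomorphisms of iterated Laurent series are
substitutions; see \cite[Section 2.1]{Ye1}, and \cite{GO} for general
coefficient rings. The criterion is a basis-free variant of Osipov's description
of his ring by infinite matrices \cite[Proposition 2]{Os}. Our contribution is
the observation that these two tools suffice. Only definitions are taken from
the literature.

\section{Topological Local Fields} \label{sec:TLF}

The field $\kb$ is perfect throughout. All maps and subspaces are $\kb$-linear.

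Let $F$ be a field over $\kb$ with a linear topology, meaning that the open
subspaces form a basis of neighborhoods of $0$. We give $F((t))$ the linear
topology whose basic open subspaces are
\begin{equation} \label{eqn:open}
[U_\bullet] := \Bigl\{ \sum\nolimits_p a_p t^p \in F((t)) \ : \
a_p \in U_p \text{ for all } p \in \Z \Bigr\} ,
\end{equation}
where the $U_p \subset F$ are open subspaces and $U_p = F$ for $p \gg 0$.
Starting from a finite extension $\kb'$ of $\kb$ with the discrete topology, we
obtain the {\em standard} fields
\[ \kb'((t_1, \ldots, t_n)) := \kb'((t_2, \ldots, t_n))((t_1)) . \]
Such a field comes with the tower of valuation rings
$\kb'((t_{i+1}, \ldots, t_n))[[t_i]]$, for $1 \leq i \leq n$.

\begin{dfn}[{\cite[Definition 3.8]{Ye2}}]
Consider a field $K$ over $\kb$, with a tower of $n$ discrete valuation rings,
and with a topology in which multiplication by each fixed element is continuous.
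It is an {\em $n$-dimensional TLF} over $\kb$ if there is a $\kb$-algebra
isomorphism from a standard field to $K$ that respects the towers and is a
homeomorphism.
\end{dfn}

We fix such an isomorphism, so from now on $K = \kb'((t_1, \ldots, t_n))$. For
$n \geq 1$ we put
\[ t := t_1, \quad \bar{K} := \kb'((t_2, \ldots, t_n)), \quad
\OO := \bar{K}[[t]], \quad \m := t \OO . \]
The subspace topology on $\OO$ is the product topology. Hence the quotient
topology on $\OO / \m$ is the topology of the $(n-1)$-dimensional TLF $\bar{K}$.

\begin{dfn}
A {\em lifting} is a continuous $\kb$-algebra homomorphism $\bar{K} \to \OO$
that is a section of the residue map. A {\em system of liftings}
$\bsi = (\sigma_1, \ldots, \sigma_n)$ for $K$ consists of a lifting $\sigma_1$
and a system of liftings $(\sigma_2, \ldots, \sigma_n)$ for $\bar{K}$; it is
empty if $n = 0$. The obvious inclusions form the {\em standard system}.
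\end{dfn}

Elements of $K$ are series $\sum c_{\bq} \bt^{\bq}$, with $\bq \in \Z^n$,
$c_{\bq} \in \kb'$ and $\bt^{\bq} := t_1^{q_1} \cdots t_n^{q_n}$. Any function
$w : \Z^n \to \End_{\kb}(\kb')$ defines a {\em diagonal operator} on $K$,
\[ \Delta_w \Bigl( \sum c_{\bq} \bt^{\bq} \Bigr) :=
\sum w(\bq)(c_{\bq}) \, \bt^{\bq} . \]
For $n \geq 1$ it acts on the coefficients $a_p \in \bar{K}$ of a series in $t$
by diagonal operators of $\bar{K}$:
\begin{equation} \label{eqn:diag}
\Delta_w \Bigl( \sum\nolimits_p a_p t^p \Bigr) =
\sum\nolimits_p \Delta_{w(p,-)}(a_p) \, t^p .
\end{equation}

\begin{lem} \label{lem:top}
\leavevmode
\begin{enumerate}
\item $K$ is Hausdorff, and for $n \geq 1$ each $\m^r$ is closed in $K$.
\item The monomials $c \bt^{\bq}$, with $c \in \kb'$, span a dense subspace of
$K$.
\item Diagonal operators are continuous.
\end{enumerate}
\end{lem}

\begin{proof}
Use induction on $n$, the case $n = 0$ being trivial. For (1), the subspaces $0$
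and $\m^r$ are intersections of kernels of the continuous maps $K \to \bar{K}$
that extract the coefficient of a power of $t$. For (2), take
$a = \sum a_p t^p$ and $[U_\bullet]$ as in (\ref{eqn:open}). Only finitely many
$a_p$ lie outside $U_p$. Approximate these modulo $U_p$ by Laurent polynomials,
and discard the others. For (3), formula (\ref{eqn:diag}) shows that the
preimage of a basic open subspace is again one.
\end{proof}

Let $n \geq 1$. For $\alpha = (\alpha_2, \ldots, \alpha_n) \in \N^{n-1}$ put
$|\alpha| := \sum_j \alpha_j$. Let $B_\alpha$ be the diagonal operator of
$\bar{K}$ that multiplies the monomial $c \, t_2^{q_2} \cdots t_n^{q_n}$ by the
integer $\binom{\bq}{\alpha} := \prod_j \binom{q_j}{\alpha_j}$.

\begin{lem} \label{lem:binom}
Given liftings $\sigma, \sigma' : \bar{K} \to \OO$, define
$\epsilon_2, \ldots, \epsilon_n \in \m$ by
$\sigma'(t_j) = \sigma(t_j)(1 + \epsilon_j)$, and put
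$\epsilon^\alpha := \prod_j \epsilon_j^{\alpha_j}$. Then for all $a \in \bar{K}$
and $r \geq 1$ we have
\[ \sigma'(a) \equiv \sum_{|\alpha| < r} \sigma(B_\alpha(a)) \cdot
\epsilon^\alpha \pmod{\m^r} . \]
\end{lem}

\begin{proof}
Let $c \in \kb'$ have minimal polynomial $f$ over $\kb$. Then
\[ 0 = f(\sigma'(c)) - f(\sigma(c)) = (\sigma'(c) - \sigma(c)) \cdot u , \]
where $u \in \OO$ has residue $f'(c)$. As $\kb$ is perfect, $f'(c) \neq 0$, so
$\sigma'(c) = \sigma(c)$. For a monomial $a = c \, t_2^{q_2} \cdots t_n^{q_n}$
it follows that
\[ \sigma'(a) = \sigma(a) \prod_j (1 + \epsilon_j)^{q_j} \equiv
\sigma(a) \sum_{|\alpha| < r} \binom{\bq}{\alpha} \epsilon^\alpha
\pmod{\m^r} . \]
This is the binomial theorem, which is valid for negative exponents too, because
the $\epsilon_j$ are nilpotent modulo $\m^r$. Thus the difference of the two
sides in the lemma is a map $\bar{K} \to K$ that sends all monomials into
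$\m^r$. By Lemma \ref{lem:top} this map is continuous, the monomials span a
dense subspace, and $\m^r$ is closed. So the map sends all of $\bar{K}$ into
$\m^r$.
\end{proof}

The proof of Theorem \ref{thm:A} makes no further use of the topology.

\section{BT Operators and Their Matrix Coefficients} \label{sec:BT}

In this section a system of liftings $\bsi$ is fixed, and $M, M_1, M_2, M_3$
denote finite $K$-modules. When $n \geq 1$, the field $\bar{K}$ acts on every
$\OO$-module through $\sigma_1$, and it carries the system
$(\sigma_2, \ldots, \sigma_n)$.

Suppose $n \geq 1$. A {\em lattice} in $M$ is a finitely generated
$\OO$-submodule $L$ that spans $M$ over $K$. Every finitely generated
$\OO$-submodule of $M$ then lies in some $t^{-r} L$. Hence the sum and the
intersection of two lattices are lattices, and the quotient of two nested
lattices has finite length, so it is a finite $\bar{K}$-module.

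\begin{dfn} \label{dfn:control}
Let $n \geq 1$, and let $\phi : M_1 \to M_2$ be a map.
\begin{enumerate}
\item We call $\phi$ {\em controlled} if the image of each lattice lies in a
lattice, and the preimage of each lattice contains a lattice.
\item Suppose $L_1' \subset L_1$ and $L_2 \subset L_2'$ are lattices in $M_1$
and $M_2$ respectively, with $\phi(L_1') \subset L_2$ and
$\phi(L_1) \subset L_2'$. The induced map
$\bar{\phi} : L_1 / L_1' \to L_2' / L_2$ is called a {\em reduction} of $\phi$.
\end{enumerate}
\end{dfn}

In \cite{Ye2} the pair $(L_1', L_2')$ in (2) is called a $\phi$-refinement of
$(L_1, L_2)$. The map $\phi$ is controlled exactly when every pair of lattices
$(L_1, L_2)$ has such a refinement.

\begin{dfn}[{\cite[Definitions 4.5 and 4.14]{Ye2}}] \label{dfn:BT}
For $n = 0$ every map $M_1 \to M_2$ is a {\em BT operator}. For $n \geq 1$ the
definition is recursive.
\begin{enumerate}
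\item A map is a BT operator if it is controlled and all its reductions are BT
operators of $\bar{K}$-modules.
\item A BT operator has {\em type} $(1,1)$ if its image lies in a lattice, and
type $(1,2)$ if its kernel contains a lattice.
\item For $2 \leq i \leq n$ and $j = 1, 2$, a BT operator has type $(i,j)$ if
all its reductions have type $(i-1,j)$.
\end{enumerate}
We write $\E^K_{\bsi}(M_1, M_2)$ for the set of BT operators, and
$\E^K_{\bsi}(M_1, M_2)_{i,j}$ for the set of those of type $(i,j)$. When
$M_1 = M_2 = K$ these sets are $\E_{\bsi}(K)$ and $\E_{\bsi}(K)_{i,j}$.
\end{dfn}

To handle all these sets at once we add a type $*$, and let ``has type $*$''
mean ``is a BT operator''. For $n \geq 1$, a type $\nu$ other than $(1,1)$ and
$(1,2)$ is called {\em recursive}. We then put $\bar{\nu} := *$ if $\nu = *$,
and $\bar{\nu} := (i-1,j)$ if $\nu = (i,j)$. Thus a map has the recursive type
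$\nu$ iff it is controlled and all its reductions have type $\bar{\nu}$.

\begin{dfn}
Let $n \geq 1$. A {\em matrix coefficient} of a map $\phi : M_1 \to M_2$ is an
operator $\lambda \phi \iota \in \End_{\kb}(\bar{K})$, where
$\iota : \bar{K} \to M_1$ and $\lambda : M_2 \to \bar{K}$ are $\bar{K}$-linear,
and $\lambda$ vanishes on some lattice.
\end{dfn}

Note that the image of $\iota$ always lies in a lattice, since it is contained
in $\OO \cdot \iota(1)$.

\begin{prop} \label{prop:formal}
Let $\nu$ be a type.
\begin{enumerate}
\item Suppose $n \geq 1$ and $\nu$ is recursive. A controlled map has type $\nu$
iff all its matrix coefficients have type $\bar{\nu}$.
\item The $K$-linear maps are BT operators. The maps $M_1 \to M_2$ of type $\nu$
form a subspace. A composite of two BT operators has type $\nu$ if either factor
does.
\item A map $\phi : M_1 \to M_2$ has type $\nu$ iff $\lambda \phi \iota$ has
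type $\nu$ for all $K$-linear maps $\iota : K \to M_1$ and
$\lambda : M_2 \to K$.
\end{enumerate}
In particular $\E_{\bsi}(K)$ is a ring containing $K$, and the
$\E_{\bsi}(K)_{i,j}$ are two-sided ideals.
\end{prop}

\begin{proof}
Everything is trivial for $n = 0$. Let $n \geq 1$, and assume the proposition
for $\bar{K}$.

\medskip \noindent
(1) By part (3) for $\bar{K}$, it is enough to see that the matrix coefficients
of a controlled map $\phi$ are exactly the composites
\[ \bar{K} \xrightarrow{\ \bar{\iota} \ } L_1 / L_1'
\xrightarrow{\ \bar{\phi} \ } L_2' / L_2
\xrightarrow{\ \bar{\lambda} \ } \bar{K} \]
in which $\bar{\phi}$ is a reduction and $\bar{\iota}, \bar{\lambda}$ are
$\bar{K}$-linear. Given such a composite, lift $\bar{\iota}$ to $L_1$ and extend
$\bar{\lambda}$ to $M_2 / L_2$, both $\bar{K}$-linearly. This exhibits it as a
matrix coefficient. Conversely, given $\lambda \phi \iota$, choose lattices
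$L_1 \supset \iota(\bar{K})$ and $L_2 \subset \ker(\lambda)$, and take a
$\phi$-refinement of $(L_1, L_2)$.

\medskip \noindent
(2) The controlled maps include the $K$-linear ones, and are closed under linear
combinations and composition. Suppose first that $\nu$ is recursive. The
operator $\lambda \phi \iota$ depends linearly on $\phi$, and it is
$\bar{K}$-linear when $\phi$ is $K$-linear. So the first two assertions follow
from (1) and induction.

Now take BT operators $\phi : M_1 \to M_2$ and $\psi : M_2 \to M_3$, and a
matrix coefficient $\lambda \psi \phi \iota$ of their composite. Since $\phi$
and $\psi$ are controlled, $M_2$ has lattices $L' \subset L$ with
$\phi \iota(\bar{K}) \subset L$ and $\lambda \psi(L') = 0$. Lift a
$\bar{K}$-basis of $L / L'$ to $L$, and extend the dual basis to $M_2 / L'$.
This gives finitely many $\bar{K}$-linear maps $\iota_s : \bar{K} \to L$ and
$\lambda_s : M_2 \to \bar{K}$, such that $\lambda_s(L') = 0$ and
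$x \equiv \sum_s \iota_s \lambda_s(x)$ modulo $L'$ for all $x \in L$. Therefore
\[ \lambda \psi \phi \iota =
\sum\nolimits_s (\lambda \psi \iota_s)(\lambda_s \phi \iota) . \]
The factors on the right are matrix coefficients of $\psi$ and $\phi$, so the
third assertion also follows from (1) and induction.

The types $(1,1)$ and $(1,2)$ remain. Having image inside a lattice, or kernel
containing a lattice, is preserved by linear combinations, and by composition on
either side with a controlled map. Together with the case $\nu = *$ this
finishes the proof of (2).

\medskip \noindent
(3) Bases of $M_1$ and $M_2$ write the identity maps of these modules as finite
sums of $K$-linear maps that factor through $K$. Now apply (2).
\end{proof}

\begin{lem} \label{lem:diag}
If $\bsi$ is the standard system, then every diagonal operator $\Delta_w$ is a
BT operator.
\end{lem}

\begin{proof}
Use induction on $n$; we may assume $n \geq 1$. The lattices in $K$ are the
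$t^r \OO$. The operator $\Delta_w$ preserves them, so it is controlled. Take a
matrix coefficient $\lambda \Delta_w \iota$, and write
$\iota(1) = \sum_p b_p t^p$. By (\ref{eqn:diag}),
\begin{equation} \label{eqn:coeff}
\lambda \Delta_w \iota(a) =
\sum\nolimits_p \lambda(t^p) \cdot \Delta_{w(p,-)}(b_p a) .
\end{equation}
Only finitely many $p$ contribute, because $b_p = 0$ for $p \ll 0$ and $\lambda$
vanishes on a lattice. By induction and Proposition \ref{prop:formal}(2) this is
a BT operator on $\bar{K}$. So Proposition \ref{prop:formal}(1) applies.
\end{proof}

\begin{rem}
We have used the lattice condition exactly as it appears in
\cite[Definition 4.5]{Ye2}. In \cite[Lemma 4.7]{Ye2} it is identified with
$\m$-adic continuity, but for $n \geq 2$ it is stronger. The operator
$\sum_p a_p(t_2) t_1^p \mapsto a_0(t_1)$ of \cite[Example 4.13]{Ye2} vanishes on
$\m$, yet it does not send $\OO$ into a lattice.
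\end{rem}

\section{Change of Liftings}

\begin{thm} \label{thm:main}
Let $\bsi$ and $\bsi'$ be systems of liftings for an $n$-dimensional TLF $K$
over $\kb$. For all finite $K$-modules $M_1, M_2$ we have
\[ \E^K_{\bsi}(M_1, M_2) = \E^K_{\bsi'}(M_1, M_2) , \]
and for all $1 \leq i \leq n$ and $j = 1, 2$ we have
\[ \E^K_{\bsi}(M_1, M_2)_{i,j} = \E^K_{\bsi'}(M_1, M_2)_{i,j} . \]
\end{thm}

\begin{proof}
For $n = 0$ there is only one system. Let $n \geq 1$. By induction we can speak
of BT operators between finite $\bar{K}$-modules, and of their types, without
naming a system of liftings for $\bar{K}$. In particular the $B_\alpha$ are BT
operators, by Lemma \ref{lem:diag}.

Put $\sigma := \sigma_1$ and $\sigma' := \sigma'_1$. Let $V$ be a finite length
$\OO$-module, say $\m^r V = 0$, and let $\rest_{\sigma}(V)$ denote $V$ with
$\bar{K}$ acting through $\sigma$. We claim that the identity map
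\[ u_V : \rest_{\sigma'}(V) \to \rest_{\sigma}(V) \]
is a BT operator. Take $\bar{K}$-linear maps
$\iota : \bar{K} \to \rest_{\sigma'}(V)$ and
$\lambda : \rest_{\sigma}(V) \to \bar{K}$, and put $v := \iota(1)$. Lemma
\ref{lem:binom} gives
\[ \lambda u_V \iota(a) = \lambda(\sigma'(a) v) =
\sum_{|\alpha| < r} \lambda(\epsilon^\alpha v) \cdot B_\alpha(a) . \]
So $\lambda u_V \iota$ is a $\bar{K}$-linear combination of the $B_\alpha$, and
the claim follows from parts (2) and (3) of Proposition \ref{prop:formal}.
Interchanging $\sigma$ and $\sigma'$, we see that $u_V^{-1}$ is a BT operator as
well.

Now let $\bar{\phi} : V \to W$ be a reduction of a map $\phi : M_1 \to M_2$.
Passing from $\sigma$ to $\sigma'$ replaces $\bar{\phi}$ by
$u_W^{-1} \bar{\phi} \, u_V$. By Proposition \ref{prop:formal}(2) these two maps
have the same types, including the type $*$. The other conditions in Definition
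\ref{dfn:BT} involve only lattices, so $\phi$ has the same types for $\bsi$ and
for $\bsi'$.
\end{proof}

The case $M_1 = M_2 = K$ is Theorem \ref{thm:A}.

\section{Further Properties of BT Operators}

It remains to prove Theorem \ref{thm:B}. By Theorem \ref{thm:main} we may use
the standard system of liftings. The next proof is Tate's argument \cite{Ta},
iterated as in \cite{Br} and \cite[Lemmas 4.17 and 4.19]{Ye2}.

\begin{thm} \label{thm:cube}
We have $\E(K) = \E(K)_{i,1} + \E(K)_{i,2}$ for each $1 \leq i \leq n$, and
every operator in $\bigcap_{i,j} \E(K)_{i,j}$ is finite potent.
\end{thm}

\begin{proof}
Let $P_{i,1}$ be the diagonal operator that fixes the monomials with
$q_i \geq 0$ and kills the others, and put $P_{i,2} := 1 - P_{i,1}$. Since the
$\E(K)_{i,j}$ are ideals, the first assertion follows if $P_{i,j}$ has type
$(i,j)$. For $i = 1$ this holds because $\OO$ is the image of $P_{1,1}$ and the
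kernel of $P_{1,2}$. For $i \geq 2$, formula (\ref{eqn:coeff}) puts the matrix
coefficients of $P_{i,j}$ in the ideal of $\E(\bar{K})$ generated by the
operator $P_{i-1,j}$ of $\bar{K}$. Now use induction and Proposition
\ref{prop:formal}(1).

For the second assertion we show by induction that if a BT operator
$\phi : M \to M$ has all types, then $\phi^{2n}$ has finite rank. For $n = 0$
the module $M$ is finite over $\kb$. For $n \geq 1$ choose lattices
$L' \subset L$ with $\phi(M) \subset L$ and $\phi(L') = 0$. The reduction
$\bar{\phi} : L / L' \to L / L'$ has all types, so $\bar{\phi}^{2n-2}$ has
finite rank. Finally $\phi^{2n}$ is the composite
\[ M \longrightarrow L / L' \xrightarrow{\ \bar{\phi}^{2n-2} \ } L / L'
\longrightarrow M , \]
whose outer arrows are induced by $\phi$.
\end{proof}

Recall that $\phi \in \End_{\kb}(K)$ is a differential operator of order
$\leq d$ if $\phi a - a \phi$ has order $\leq d - 1$ for every $a \in K$, where
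only the zero operator has order $\leq -1$. The continuous differential
operators form the ring $\DD^{\mathrm{cont}}_{K / \kb}$. The second inclusion
below corresponds to \cite[Proposition 3]{Os}.

\begin{thm} \label{thm:DO}
We have
$\DD^{\mathrm{cont}}_{K / \kb} \subset \E(K) \subset
\End^{\mathrm{cont}}_{\kb}(K)$.
\end{thm}

\begin{proof}
For a differential operator $\phi$, let $W(\phi) \subset K$ be the $\kb$-span of
the elements $\bt^{-\bq} \phi(c \bt^{\bq})$, with $c \in \kb'$ and
$\bq \in \Z^n$. Raising $q_j$ by $1$ changes such an element by
$\bt^{-\bq} \psi_j(c \bt^{\bq})$, where
$\psi_j := t_j^{-1}(\phi t_j - t_j \phi)$ has smaller order. Hence
\[ W(\phi) \subset \phi(\kb') + W(\psi_1) + \cdots + W(\psi_n) , \]
and $W(\phi)$ is finite dimensional by induction on the order. Choose a basis
$\{ b_s \}$ of it, and write
\[ \bt^{-\bq} \phi(c \bt^{\bq}) = \sum\nolimits_s w_s(\bq)(c) \cdot b_s \]
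with linear maps $w_s(\bq) : \kb' \to \kb \subset \kb'$. Then $\phi$ agrees with
$\sum_s b_s \Delta_{w_s}$ on monomials. If $\phi$ is continuous, the two
operators are equal by Lemma \ref{lem:top}, and $\phi \in \E(K)$ by Lemma
\ref{lem:diag}.

We prove the second inclusion by induction on $n$; for $n = 0$ the field $K$ is
discrete. Let $n \geq 1$ and $\phi \in \E(K)$. For $a \in \bar{K}$ let
$\phi_{p,q}(a)$ be the coefficient of $t^p$ in $\phi(a t^q)$. Each $\phi_{p,q}$
is a matrix coefficient of $\phi$, so it lies in $\E(\bar{K})$ and is
continuous. Take a basic open subspace $[U_\bullet]$. Choose $r$ with
$U_p = \bar{K}$ for $p \geq r$, and then $s$ with
$\phi(t^s \OO) \subset t^r \OO$. Put $V_q := \bar{K}$ for $q \geq s$, and
\[ V_q := \bigcap\nolimits_{p < r} \phi_{p,q}^{-1}(U_p)
\quad \text{for } q < s . \]
Since $\phi(t^q \OO)$ lies in a lattice, $\phi_{p,q} = 0$ for $p \ll 0$, so
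$V_q$ is open. Any element of $[V_\bullet]$ is the sum of an element of
$t^s \OO$ and finitely many terms $a_q t^q$ with $q < s$ and $a_q \in V_q$. Each
summand is sent into $[U_\bullet]$. Therefore $\phi$ is continuous.
\end{proof}

\end{document}
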